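\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Ass}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X^n}
\newcommand{\Kinf}{\mathcal K_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qrq}{\quad\Rightarrow\quad}
\DeclareMathOperator{\sat}{sat}

\begin{document}
\begin{frontmatter}
\title{A sharp smoothness condition for the ISS Lyapunov-Krasovskii theorem with pointwise dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mironchenko, Wirth, Chaillet and Brivadis proved that a Lyapunov-Krasovskii functional $V$ with pointwise dissipation ensures input-to-state stability (ISS) if it also satisfies a Lyapunov inequality for uniform global stability. We show that this second inequality is needed only on histories made of tall, thin spikes. We then remove it altogether for smooth functionals in dissipative form whose curvature grows slowly enough, with no growth restriction on the vector field. All quadratic functionals are covered. The curvature condition is sharp in every dimension: under quadratic bounds and a quadratic dissipation rate, $\|D^2V(\phi)\|=o(\log\|\phi\|)$ at infinity implies ISS, whereas $O(\log\|\phi\|)$ does not.
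\end{abstract}

\begin{keyword}
Input-to-state stability \sep time-delay systems \sep Lyapunov-Krasovskii functionals \sep smooth functions on Banach spaces
\end{keyword}
\end{frontmatter}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son89} describes how the solutions of a nonlinear system depend on the initial state and on disturbances. For systems with delays, it is usually proved with a Lyapunov-Krasovskii functional (LKF) whose dissipation rate is a function of the LKF itself \cite{PeJ06,CKP23}. Computations often give only a \emph{pointwise} rate, which depends on the current value of the solution. Without inputs, such a rate gives asymptotic stability \cite{Kra63}, and it was conjectured in \cite{CPM17} that it also gives ISS; see also \cite[Conjecture 4]{CKP23}.

The conjecture holds under growth restrictions on the vector field or on the LKF \cite{CPM17,CKPW23,Loko24}, but De Iuliis and Pepe \cite{DP26} gave a planar counterexample to the general statement. Mironchenko, Wirth, Chaillet and Brivadis \cite{MWCB26}, improving on \cite{KLW17}, proved it without growth restrictions when the same functional is an LKF for uniform global stability (UGS). This means that it cannot increase when it is large compared with the input. They identify this hypothesis as the main limitation of their theorem. It already fails for $\dot x(t)=-2x(t)+x(t-1)+u(t)$ with the usual functional $\phi(0)^2+\int_{-1}^0\phi(s)^2ds$.

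In this paper, we prove that the UGS inequality is needed only on a set of spike-shaped histories, which is defined without reference to the vector field. This contains the theorem of \cite{MWCB26}. We next show that this set is bounded if the LKF is smooth and its curvature grows slowly enough, so that no UGS hypothesis remains. In particular, the conjecture of \cite{CPM17} is true for every quadratic LKF, whatever the nonlinear vector field and the $\Kinf$ dissipation rate. Finally, a scalar counterexample with an infinitely differentiable LKF shows that the growth of the curvature that we allow has the optimal order.

Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} compares them with the literature. Section~\ref{sec:tools} develops the two tools that we need: a superposition theorem and an inequality for smooth functionals. The sufficient conditions are proved in Section~\ref{sec:proof}, and the counterexamples are built in Section~\ref{sec:sharp}.

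\medskip
\emph{Notation.} We write $\R_+:=[0,\infty)$, $|\cdot|$ for the Euclidean norm, and $a^\pm:=\max\{\pm a,0\}$. Given $\theta>0$, the space $\X:=C([-\theta,0],\R^n)$ carries the maximum norm $\|\cdot\|$, and $B_R$ is its closed ball of radius $R$ centered at $0$. Inputs $u:\R_+\to\R^m$ are measurable, and $\|u\|$ is the essential supremum of $|u|$. By causality, it is enough to consider $\|u\|<\infty$. The classes $\Kinf$ and $\KL$ are the usual ones \cite{CKP23}, and $\mathcal P$ is the class of continuous positive definite functions on $\R_+$. Fr\'echet derivatives are denoted by $D$ and $D^2$.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Time-delay systems}

We study the system
\begin{equation}\label{eq:sys}
\dot x(t)=f(x_t,u(t)),\qquad x_t(s):=x(t+s),\quad s\in[-\theta,0],
\end{equation}
under the standing assumptions of \cite{MWCB26}.

\begin{Ass}\label{ass}
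The map $f:\X\times\R^m\to\R^n$ is continuous, is Lipschitz in its first argument on bounded subsets of $\X\times\R^m$, and satisfies $f(0,0)=0$.
\end{Ass}

Such a map is bounded on bounded sets. Each initial state $x_0$ and input $u$ generate a unique maximal solution, and bounded maximal solutions are defined on $\R_+$ \cite[Theorem 2]{CKP23}.

\subsection{Definitions}

An \emph{LKF candidate} is a continuous $V:\X\to\R_+$ such that, for some $\psi_1,\psi_2\in\Kinf$,
\begin{equation}\label{eq:sandwich}
\psi_1(|\phi(0)|)\le V(\phi)\le\psi_2(\|\phi\|)\qquad\forall\phi\in\X.
\end{equation}
We set $\dot V_u(\phi):=\limsup_{h\to0^+}(V(x_h)-V(\phi))/h$, where $x$ is the solution with initial state $\phi$ and input $u$. The next two definitions are taken from \cite{MWCB26}.

\begin{definition}[$V$-ISS, $V$-UGS, $V$-ULIM]
Let $V$ be an LKF candidate. System \eqref{eq:sys} is
\begin{enumerate}[label=(\roman*)]
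\item \emph{$V$-ISS} if, for some $\beta\in\KL$ and $\mu\in\Kinf$, all solutions satisfy $V(x_t)\le\beta(V(x_0),t)+\mu(\|u\|)$ for $t\ge0$;
\item \emph{$V$-UGS} if, for some $\sigma,\mu\in\Kinf$, all solutions satisfy $V(x_t)\le\sigma(V(x_0))+\mu(\|u\|)$ for $t\ge0$;
\item \emph{$V$-ULIM} if, for some $\mu\in\Kinf$ and all $\eps,R>0$, there is $\tau$ such that $V(x_0)\le R$ and $\|u\|\le R$ imply $\min_{t\in[0,\tau]}V(x_t)\le\eps+\mu(\|u\|)$.
\end{enumerate}
It is \emph{ISS} if (i) holds with $V=\|\cdot\|$.
\end{definition}

We use two facts from that paper: $V$-ISS implies ISS \cite[Proposition 2.6]{MWCB26}, and $V$-ISS is equivalent to the conjunction of $V$-UGS and $V$-ULIM \cite[Theorem 4.2]{MWCB26}.

\begin{definition}[Pointwise ISS LKF, UGS LKF]
Consider the following conditions on an LKF candidate $V$, each required for all $\phi$ and $u$:
\begin{align}
&\dot V_u(\phi)\le-\alpha(|\phi(0)|)+\gamma(\|u\|),&&\alpha,\gamma\in\Kinf,\label{eq:diss}\\
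&|\phi(0)|\ge\chi_1(\|u\|)\qrq\dot V_u(\phi)\le-\alpha(|\phi(0)|),&&\alpha\in\mathcal P,\ \chi_1\in\Kinf,\label{eq:impl}\\
&V(\phi)\ge\chi_2(\|u\|)\qrq\dot V_u(\phi)\le0,&&\chi_2\in\Kinf.\label{eq:ugs}
\end{align}
We call $V$ an \emph{ISS LKF in pointwise dissipative form} if \eqref{eq:diss} holds, an \emph{ISS LKF in pointwise implication form} if \eqref{eq:impl} holds, and a \emph{UGS LKF} if \eqref{eq:ugs} holds.
\end{definition}

The main theorem of \cite{MWCB26} (Theorem 2.18 there) states that \eqref{eq:ugs}, together with \eqref{eq:diss} or \eqref{eq:impl}, implies $V$-ISS. We treat both cases through a weakened form of \eqref{eq:diss}.

\begin{definition}[Relaxed pointwise dissipation]
An LKF candidate $V$ has \emph{relaxed pointwise dissipation} with rate $\alpha\in\Kinf$ if there are $\chi,\gamma\in\Kinf$ such that, for all $\phi$ and $u$,
\begin{equation}\label{eq:D}
V(\phi)\ge\chi(\|u\|)\qrq\dot V_u(\phi)\le-\alpha(|\phi(0)|)+\gamma(\|u\|).
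\end{equation}
\end{definition}

The obstruction to ISS comes from signals that dissipate little and yet keep $V$ at the level of their peak for a whole delay period.

\begin{definition}[Spikes]
Let $V$, $\psi_1$ and $\alpha$ be as above and let $c>0$. A \emph{$c$-spike} is a function $y\in C([-2\theta,0],\R^n)$ such that
\begin{equation}\label{eq:spike}
\int_{-2\theta}^0\alpha(|y(s)|)\,ds\le c,\qquad
\min_{t\in[-\theta,0]}V(y_t)\ge\psi_1\Big(\max_{s\in[-2\theta,0]}|y(s)|\Big)-c.
\end{equation}
We denote by $\mathcal S_c\subset\X$ the set of the final segments $y_0$ of all $c$-spikes.
\end{definition}

\begin{definition}[Smooth majorant, relative curvature]
A \emph{smooth majorant} of an LKF candidate $V$ is a Fr\'echet differentiable $W:\X\to\R_+$ such that $W\ge V$, $W(0)=0$, and $DW$ is Lipschitz on each ball $B_R$, with constant $L(R)$. Its \emph{relative curvature} is
\[
\kappa(R):=\frac{R^2L(R)}{\psi_1(R)},\qquad R>0.
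\]
\end{definition}

If $V$ is itself smooth, one may take $W=V$. Since $W$ is minimal at $0$, we have $DW(0)=0$. Hence $W\le L(R)R^2/2$ on $B_R$, and $\kappa(R)\ge2$ by \eqref{eq:sandwich}.

\subsection{Main results}

Our first result restricts \eqref{eq:ugs} to spikes.

\begin{theorem}[UGS inequality on spikes only]\label{thm:A}
Let Assumption~\ref{ass} hold and let $V$ have relaxed pointwise dissipation. Assume that for each $c>0$ there is $\ell_c>0$ such that
\begin{equation}\label{eq:S}
\phi\in\mathcal S_c,\quad V(\phi)\ge\ell_c,\quad\|u\|\le c\qrq\dot V_u(\phi)\le0.
\end{equation}
Then \eqref{eq:sys} is $V$-ISS, and hence ISS.
\end{theorem}

In particular, it suffices to check \eqref{eq:S} for those $\phi$ that satisfy both $\int_{-\theta}^0\alpha(|\phi(s)|)ds\le c$ and $\psi_1(\|\phi\|)\le V(\phi)+c$. The second result gives a class of functionals for which there is nothing to check. We call $\alpha\in\Kinf$ \emph{doubling} if $\sup_{s\ge1}\alpha(2s)/\alpha(s)<\infty$. All powers are doubling, and so is $\log(1+s)$.

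\begin{theorem}[ISS without a UGS hypothesis]\label{thm:B}
Let Assumption~\ref{ass} hold and let $V$ satisfy \eqref{eq:diss}, or only \eqref{eq:D}. Assume that $V$ has a smooth majorant such that
\begin{equation}\label{eq:C}
\lim_{R\to\infty}\frac1{\kappa(R)}\log\alpha\Big(\frac R{2\kappa(R)}\Big)=\infty.
\end{equation}
Then each set $\mathcal S_c$ is bounded, and \eqref{eq:sys} is $V$-ISS and ISS. Condition \eqref{eq:C} holds in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\kappa(R)=O(1)$ as $R\to\infty$, and $\alpha\in\Kinf$ is arbitrary;
\item $\kappa(R)=o(\log\alpha(R))$ as $R\to\infty$, and $\alpha$ is doubling.
\end{enumerate}
\end{theorem}

We call $V$ \emph{polynomial of degree at most $d$} if it is a sum of terms $A_k(\phi,\dots,\phi)$, $k\le d$, where $A_k$ is a bounded $k$-linear form on $\X$. It is \emph{quadratic} if $V(\phi)=A_2(\phi,\phi)$. Cross terms and multiple integrals with arbitrary bounded kernels are allowed.

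\begin{corollary}[Quadratic and polynomial LKFs]\label{cor:quad}
Under Assumption~\ref{ass}, \eqref{eq:diss} implies $V$-ISS for every quadratic LKF candidate $V$. The same is true if $V$ is polynomial of degree at most $d\ge2$ and $\liminf_{s\to\infty}\psi_1(s)/s^d>0$.
\end{corollary}

\begin{proof}
With $W=V$ we have $L(R)=O(R^{d-2})$, so Theorem~\ref{thm:B}(i) applies. For quadratic $V$, homogeneity gives the required lower bound $V(\phi)\ge\psi_1(1)|\phi(0)|^2$.
\end{proof}

When the curvature is globally bounded, we also obtain a rate of convergence.

\begin{proposition}[Exponential estimate]\label{prop:exp}
Let Assumption~\ref{ass} hold and let $V$ satisfy \eqref{eq:sandwich} and \eqref{eq:diss} with $\psi_1(s)=a_1s^2$ and $\alpha(s)=a_2s^2$. If $V$ has a smooth majorant with $L(R)\equiv L$, then all solutions satisfy
\[
V(x_t)\le ke^{-\lambda t}V(x_0)+k\gamma(\|u\|)\qquad\forall t\ge0,
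\]
where $k,\lambda>0$ depend only on $a_1,a_2,L,\theta$ and $n$.
\end{proposition}

The last two statements show that Theorem~\ref{thm:B} is sharp in two respects. First, $o$ cannot be replaced by $O$ in case (ii).

\begin{theorem}[The logarithmic threshold is optimal]\label{thm:C}
Let $n\ge1$, $\theta=1$, and let $\alpha\in\Kinf$ be doubling, with $\alpha(s)=O(s^2)$ as $s\to0$. There exist a vector field $f$, Lipschitz on bounded sets and with $f(0,0)=0$, a functional $V\in C^\infty(\X)$ and $C>0$ such that, for all $\phi$ and $u$,
\begin{gather*}
|\phi(0)|^2\le V(\phi)\le C\|\phi\|^2,\qquad
\|D^2V(\phi)\|\le C\log\big(2+\alpha(\|\phi\|)\big),\\
\dot V_u(\phi)\le-\alpha(|\phi(0)|)+\|u\|^2,
\end{gather*}
and \eqref{eq:sys} is not ISS.
\end{theorem}

Second, the dissipative form cannot be replaced by the implication form, even in Corollary~\ref{cor:quad}.

\begin{proposition}[Implication form $\nRightarrow$ ISS]\label{prop:impl}
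There exist a system \eqref{eq:sys} with $n=2$ satisfying Assumption~\ref{ass}, a quadratic LKF candidate $V$ and $a>0$ such that \eqref{eq:impl} holds with $\alpha(s)=as^2$ and $\chi_1(s)=2s$, and the system is not ISS.
\end{proposition}

\section{Discussion}\label{sec:disc}

\subsection{Relations to existing results}

Theorem~\ref{thm:A} contains the main theorem of \cite{MWCB26}. Indeed, \eqref{eq:ugs} gives \eqref{eq:S} with $\ell_c=\chi_2(c)$, and \eqref{eq:diss} gives \eqref{eq:D}. Suppose instead that \eqref{eq:impl} and \eqref{eq:ugs} hold. By \cite[Proposition 2.10]{MWCB26}, there is a $C^1$ function $\xi\in\Kinf$ such that $\xi\circ V$ satisfies \eqref{eq:impl} with a $\Kinf$ rate. This scaling affects neither the UGS LKF property nor $V$-ISS \cite[Proposition 2.5]{MWCB26}, so we may assume $\alpha\in\Kinf$. Separating the cases $|\phi(0)|\ge\chi_1(\|u\|)$ and $|\phi(0)|<\chi_1(\|u\|)$ then gives \eqref{eq:D} with $\chi=\chi_2$ and $\gamma=\alpha\circ\chi_1$.

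The results of \cite{CKPW23,Loko24} limit the speed at which solutions grow or decay. For instance, \cite{CKPW23} obtains exponential ISS from quadratic bounds on $V$, a quadratic rate, and a one-sided quadratic bound on $\phi(0)^\top Pf(\phi,v)$ for some positive definite $P$. Proposition~\ref{prop:exp} replaces this last hypothesis by smoothness of $V$. Those results allow nonsmooth functionals, so they complement Theorem~\ref{thm:B}.

The counterexample of \cite{DP26} is planar, and its LKF is a maximum over the delay interval. It is homogeneous of degree two, so homogeneity cannot replace smoothness in Corollary~\ref{cor:quad}. We borrow its mechanism in Theorem~\ref{thm:C}: short pulses dissipate a bounded amount, which the input restores. The construction here is different, since it has to be scalar and have the least possible curvature.

Theorem~\ref{thm:B} rests on the fact that a smooth functional on $\X$ can hardly detect a thin spike placed at a random position (Lemma~\ref{lem:thin}). Qualitative rigidity results of this kind are known for smooth functions on $c_0$ and on spaces of continuous functions \cite{Wel69,Haj98,CHL13}. For quadratic forms, an estimate of this type also follows from Grothendieck's inequality \cite{Pis12}. A logarithmic loss is familiar from convex smoothings of the maximum; see \cite{SG25}. Our proof uses neither convexity nor these results.

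\subsection{Example}

Let $b(x):=x^2/(1+x^2)$ and consider
\begin{equation}\label{eq:ex}
\dot x(t)=-x(t)+x(t-1)+\big(u(t)-\log(1+x(t)^2)\big)\frac{x(t)}{1+x(t)^2},
\end{equation}
with $V(\phi):=\phi(0)^2+\int_{-1}^0\phi(s)^2ds$.

\begin{proposition}
System \eqref{eq:ex} is $V$-ISS. However, $V$ is not a UGS LKF, and it does not satisfy \eqref{eq:diss} with a rate $\alpha(s)=as^q$ for any $a,q>0$.
\end{proposition}

\begin{proof}
Along solutions, almost everywhere,
\[
\frac d{dt}V(x_t)=-\big(x(t)-x(t-1)\big)^2+2\big(u(t)-\log(1+x(t)^2)\big)b(x(t)).
\]
Thus \eqref{eq:diss} holds with $\alpha(s)=2b(s)\log(1+s^2)$ and $\gamma(s)=2s$, and Corollary~\ref{cor:quad} applies. If $u\equiv1$ and $\phi(0)=\phi(-1)=1$, then $\dot V_u(\phi)=1-\log2>0$, while $V(\phi)$ can be arbitrarily large. For $u\equiv0$ and constant $\phi$ we have $\dot V_u(\phi)=-\alpha(|\phi(0)|)$, which excludes power rates.
\end{proof}

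Hence neither \cite{MWCB26} nor \cite{CKPW23} applies to this functional. The comparison concerns the given $V$ only.

\section{$V$-stability theory and smooth functionals}\label{sec:tools}

In Sections~\ref{sec:bounds} and \ref{sec:super}, Assumption~\ref{ass} and \eqref{eq:D} are in force. Along a solution, we write $v(t):=V(x_t)$.

\subsection{Bounds on solutions}\label{sec:bounds}

\begin{lemma}[Bounds from relaxed dissipation]\label{lem:bounds}
Every solution with $\|u\|\le r$ is defined on $\R_+$. For $0\le s\le t$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $v\ge\chi(r)$ on $[s,t]$, then $v(t)\le v(s)-\int_s^t\alpha(|x|)+\gamma(r)(t-s)$.
\item $v(t)\le\max\{v(s),\chi(r)\}+\gamma(r)(t-s)$.
\item If $v\le B$ on $[s,t]$, then $x$ is $\Lambda$-Lipschitz on $[s+\theta,t]$, where $\Lambda=\Lambda(B,r)\ge1$ does not depend on the solution.
\end{enumerate}
\end{lemma}

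\begin{proof}
The function $v$ is continuous, and its upper right Dini derivative at $t$ is $\dot V_{u(t+\cdot)}(x_t)$. A continuous function whose Dini derivative is everywhere nonpositive is nonincreasing, and (i) follows on the interval of existence. For (ii), assume $v(t)>\chi(r)$ and apply (i) from the last time in $[s,t]$ at which $v\le\chi(r)$, or from $s$ if there is none. By (ii) and \eqref{eq:sandwich}, solutions are bounded on bounded intervals, hence global. In (iii), $\|x_{t'}\|\le\psi_1^{-1}(B)$ for $t'\in[s+\theta,t]$, and $f$ is bounded on bounded sets.
\end{proof}

\subsection{$V$-ISS superposition theorem}\label{sec:super}

Under \eqref{eq:D}, the $V$-UGS requirement can be removed from \cite[Theorem 4.2]{MWCB26}, and the limit property is needed at one level only.

\begin{theorem}[Characterization of $V$-ISS]\label{thm:super}
If $V$ has relaxed pointwise dissipation, the following are equivalent:
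\begin{enumerate}[label=(\roman*)]
\item \eqref{eq:sys} is $V$-ISS;
\item \eqref{eq:sys} is ISS;
\item for each $r>0$ there is $\ell>0$ with the following property: for each $R>0$ there is $\tau=\tau(r,R)$ such that
\begin{equation}\label{eq:pulim}
V(x_0)\le R,\quad\|u\|\le r\qrq\min_{t\in[0,\tau]}v(t)\le\ell.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We have already recalled that (i) implies (ii). Assume (ii), with gain $\mu$. By Lemma~\ref{lem:bounds}(ii), $\|x_\theta\|$ is bounded in terms of $r$ and $R$. The ISS estimate from time $\theta$ then gives (iii) with $\ell=\psi_2(\mu(r)+1)$. We now assume (iii) and prove $V$-UGS and $V$-ULIM.

\emph{Step 1: an ultimate bound.} Fix $r$, and take $\ell\ge\max\{1,\chi(r)\}$ in (iii). Suppose that $v(t_0)\le\ell$ and $v(t)>\ell+1$ for some $t>t_0$. Let $s$ be the last time before $t$ with $v(s)=\ell+1$. Since $v>\ell$ on $[s,t]$, we have $t-s<\tau(r,\ell+1)$. Therefore
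\[
v(t)\le B(r):=\ell+1+\gamma(r)\tau(r,\ell+1).
\]
So $v\le B(r)$ from the first time at which $v\le\ell$, and in particular on $[\tau(r,R),\infty)$ if $V(x_0)\le R$. Together with Lemma~\ref{lem:bounds}(ii), this shows that
\[
\omega(R):=\sup\{v(t):\ t\ge0,\ V(x_0)\le R,\ \|u\|\le R\}<\infty.
\]

\emph{Step 2: small inputs.} Let $\eps\in(0,1]$ and put
\[
\Lambda:=\Lambda(B(1),1),\qquad a:=\psi_2^{-1}(\eps/2),\qquad\eta:=\alpha(a/2)\min\{\theta,a/(2\Lambda)\}.
\]
Choose $r_\eps\in(0,\eps/2]$ with $\chi(r_\eps)\le\eps/2$ and $3\theta\gamma(r_\eps)\le\frac12\min\{\eta,\eps\}$. Let $\|u\|\le r_\eps$ and $v\le B(1)$ on $[t_0,\infty)$.

Suppose that $v\ge\eps/2$ on $[s,s+3\theta]$, with $s\ge t_0$. Then $|x|\ge a$ at some point of $[s+\theta,s+2\theta]$, and $|x|\ge a/2$ during the next $\min\{\theta,a/(2\Lambda)\}$ units of time. Lemma~\ref{lem:bounds}(i) gives
\[
v(s+3\theta)\le v(s)-\eta/2.
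\]
This has two consequences. First, $v$ reaches $[0,\eps/2]$ by time $t_0+3\theta(\lceil2B(1)/\eta\rceil+1)$. Second, every later excursion above $\eps/2$ lasts less than $3\theta$, so that $v\le\eps/2+3\theta\gamma(r_\eps)\le\eps$ from then on.

\emph{Step 3: conclusion.} If $V(x_0)\le r_\eps$, Step 1 allows $t_0=0$, and so $\omega(r_\eps)\le\eps$. The nondecreasing function $\omega$ thus tends to $0$ at $0$ and is bounded above by some $\sigma\in\Kinf$. This gives $V$-UGS.

Let $\ell_*(r)$ be the infimum of the levels $\ell$ that have the property in (iii). It is finite and nondecreasing, and Step 2 with $t_0=\tau(1,R)$ shows that $\ell_*(r_\eps)\le\eps$. Hence there is $\mu\in\Kinf$ with $\mu(r)\ge\ell_*(2r)$ for $r>0$. Given $\eps,R>0$, put $r_j:=2^{-j}R$ and choose $j_0$ with $\ell_*(r_{j_0})<\eps$. Let $V(x_0)\le R$. If $\|u\|\le r_{j_0}$, then $v$ reaches $[0,\eps]$ in uniformly bounded time. If $r_{j+1}<\|u\|\le r_j$ with $0\le j<j_0$, the same holds for the level $\ell_*(r_j)+\eps\le\mu(\|u\|)+\eps$. The largest of these finitely many times gives $V$-ULIM.
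\end{proof}

\subsection{Smooth functionals on thin histories}

The proof of the next lemma combines two standard devices: the martingale inequality for functions with Lipschitz derivative (cf.\ \cite{Pis75}), and the second moment comparison of a random model with its planted version. We hide $g$ among many damped independent copies of itself. Adding the copies changes the mean of $W$ very little, and once they are present, removing $g$ changes it very little too.

\begin{lemma}[Thin random histories]\label{lem:thin}
Let $W:\X\to\R_+$ be Fr\'echet differentiable, with $W(0)=0$ and $DW$ Lipschitz on $B_R$ with constant $L>0$. Let $\rho\ge0$, $\delta\in(0,1)$, and let $g$ be a random element of $B_R$ such that $\Prob(|g(s)|>\rho)\le\delta$ for every $s\in[-\theta,0]$. Then
\begin{equation}\label{eq:thin}
\E W(g)\le LR\rho+\frac{500\,nLR^2}{\log(1/\delta)}.
\end{equation}
\end{lemma}

\begin{proof}
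By scaling, we may assume $L=R=1$. As $DW(0)=0$, the functional $W$ is $1$-Lipschitz on $B_1$, with values in $[0,1/2]$. Replacing $g(s)$ by $(1-\rho/|g(s)|)^+g(s)$, understood as $0$ where $g(s)=0$, changes $W(g)$ by at most $\rho$. We may therefore assume $\rho=0$, that is, $\Prob(g(s)\ne0)\le\delta$.

Put $K:=\lfloor\frac15\log_2(1/\delta)\rfloor$. If $K=0$, then \eqref{eq:thin} follows from $W\le1/2$. So let $K\ge1$. Then $\delta\le2^{-5K}$ and $K\ge\frac17\log(1/\delta)$.

\emph{Step 1: the martingale inequality.} Let $Y$ be a random element of $B_1$. Let $M_0=\E Y,\dots,M_q=Y$ be its (Bochner) conditional expectations along a filtration, and assume $\|M_j-M_{j-1}\|\le c_j$. In Taylor's formula for $W(M_j)-W(M_{j-1})$, the linear term has mean zero and the remainder is at most $c_j^2/2$ in absolute value. Hence
\begin{equation}\label{eq:mart}
|\E W(Y)-W(\E Y)|\le\tfrac12\textstyle\sum_jc_j^2.
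\end{equation}

\emph{Step 2: damped copies.} Let $J:=2^{9K}$. Take copies $g_1,\dots,g_J$ of $g$ and $\{0,1\}$-valued variables $z_{ik}$, $1\le i\le J$, $1\le k\le K$, with $\Prob(z_{ik}=1)=2^{-8}$, all independent. Set
\[
a_i:=\Big(\frac4K\sum_{k=1}^Kz_{ik}-3\Big)^+\in[0,1].
\]
The event $a_i>0$ requires more than $3K/4$ ones. Thus
\[
\Prob(a_i=1)=2^{-8K},\qquad p:=\Prob(a_i>0)\le2^K2^{-6K}=2^{-5K}.
\]
For $h_1,\dots,h_J\in B_1$, define an element of $B_1$ by
\[
\Xi(h_1,\dots,h_J)(s):=\Pi\Big(\max_ih_i(s)^+-\max_ih_i(s)^-\Big).
\]
Here the operations are componentwise, and $\Pi$ is the projection onto the closed unit ball of $\R^n$. The map $\Xi$ is symmetric. Its value at $s$ is $h_1(s)$ if $h_i(s)=0$ for all $i\ge2$. If each $h_i$ changes by at most $\eps$ in norm, then $\Xi$ changes by at most $2\sqrt n\,\eps$.

\emph{Step 3: adding the copies.} For a deterministic $h\in B_1$, let $Y_h:=\Xi(h,a_2g_2,\dots,a_Jg_J)$. We claim that
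\begin{equation}\label{eq:claim}
|\E W(Y_h)-W(h)|\le\Delta:=\frac{32n+2}K.
\end{equation}
Reveal first $g_2,\dots,g_J$, one at a time, and then the $K$ columns $(z_{ik})_{i\ge2}$, one at a time. Resampling $g_i$ changes $Y_h$ by at most $2\cdot\mathbf 1_{\{a_i>0\}}$, and $a_i$ is independent of all the $g_j$. So each of the first $J-1$ martingale increments has norm at most $2p$. Resampling a column changes each $a_i$ by at most $4/K$. So each of the last $K$ increments has norm at most $8\sqrt n/K$. By \eqref{eq:mart},
\[
|\E W(Y_h)-W(\E Y_h)|\le2Jp^2+\frac{32n}K\le2\cdot2^{-K}+\frac{32n}K.
\]
For each $s$, we have $\Prob(Y_h(s)\ne h(s))\le Jp\delta\le2^{-K}$. Hence $\|\E Y_h-h\|\le2\cdot2^{-K}$. Since $4\cdot2^{-K}\le2/K$, this proves \eqref{eq:claim}.

\emph{Step 4: removing $g$.} Let $Y:=\Xi(a_1g_1,\dots,a_Jg_J)$. Conditioning on $(a_1,g_1)$ and using \eqref{eq:claim}, we get
\[
\E W(Y)\le\frac p2+\Delta,\qquad\E[W(Y)\mid a_1=1]\ge\E W(g)-\Delta.
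\]
The variable $Z:=2^{-K}\sum_i\mathbf 1_{\{a_i=1\}}$ has mean $1$ and variance at most $2^{-K}$. By symmetry and the Cauchy-Schwarz inequality,
\[
\E[W(Y)\mid a_1=1]=\E[ZW(Y)]\le\E W(Y)+\tfrac12\,2^{-K/2}.
\]
Altogether,
\[
\E W(g)\le2\Delta+\frac{p+2^{-K/2}}2\le\frac{69n}K\le\frac{483n}{\log(1/\delta)}.\qedhere
\]
\end{proof}

\section{Proofs of the sufficient conditions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We verify Theorem~\ref{thm:super}(iii). At each time, either the recent past of the solution is a spike, and then $V$ does not increase, or $V$ has just dropped by enough to pay for the increase.

Fix $r>0$ and put
\[
\gamma_r:=\gamma(r),\qquad A:=2\theta\gamma_r,\qquad c:=\max\{4(A+1),r\},
\]
\[
\ell:=\max\big\{\ell_c,\ \chi(r),\ \psi_2\big(\alpha^{-1}(\gamma_r+1)+1\big)\big\}.
\]
Let $V(x_0)\le R$ and $\|u\|\le r$, and assume that $v\ge\ell$ on $[0,2\theta K]$ for an integer $K\ge1$. It suffices to bound $K$ in terms of $r$ and $R$.

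Set $F(t):=v(0)-v(t)+\gamma_rt$. By Lemma~\ref{lem:bounds}(i),
\begin{equation}\label{eq:F}
F(t)-F(s)\ge\int_s^t\alpha(|x|)\ge0,\qquad0\le s\le t\le2\theta K.
\end{equation}
For $1\le k\le K$, let $d_k$ be the increment of $F$ over $I_k:=[2\theta(k-1),2\theta k]$. Call $k$ \emph{heavy} if $d_k>2(A+1)$. Call $k$ \emph{regular} if $k\ge2$ and neither $k-1$ nor $k$ is heavy.

Let $k$ be regular and $t\in I_k$. Then $F(t)-F(t-2\theta)\le d_{k-1}+d_k\le c$, so that $\int_{t-2\theta}^t\alpha(|x|)\le c$. For $s,s'\in[t-2\theta,t]$, we have
\[
v(s)-v(s')=F(s')-F(s)+\gamma_r(s-s').
\]
This is at most $c$ if $s\le s'$, and at most $A\le c$ if $s\ge s'$. Hence $\psi_1(|x(s)|)\le v(s')+c$. The restriction of $x(t+\cdot)$ to $[-2\theta,0]$ is therefore a $c$-spike, and $x_t\in\mathcal S_c$. By \eqref{eq:S} and \eqref{eq:D}, the Dini derivative of $v$ is at most $-(\alpha(|x|)-\gamma_r)^+$ throughout $I_k$. Thus
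\begin{equation}\label{eq:regular}
d_k\ge A+\int_{I_k}\big(\alpha(|x|)-\gamma_r\big)^+\qquad\text{for regular }k.
\end{equation}

Let $\eta\in[0,1]$ be any common lower bound for the integrals in \eqref{eq:regular}, and let $1\le j\le K$. If $h$ of the indices $1,\dots,j$ are heavy, at least $j-1-2h$ of them are regular. Since all $d_k$ are nonnegative by \eqref{eq:F},
\[
\sum_{k=1}^jd_k\ge2h(A+1)+(j-1-2h)^+(A+\eta)\ge(j-1)(A+\eta).
\]
Consequently,
\begin{equation}\label{eq:descent}
v(2\theta j)=v(0)+jA-\sum_{k=1}^jd_k\le R+A-(j-1)\eta.
\end{equation}

We use \eqref{eq:descent} twice. With $\eta=0$ and Lemma~\ref{lem:bounds}(i), it gives $v\le R+2A$ on $[0,2\theta K]$. So $x$ is $\Lambda$-Lipschitz on $[\theta,2\theta K]$, where $\Lambda:=\Lambda(R+2A,r)$. We can now apply Krasovskii's argument, as in \cite{Kra63,MWCB26}. Let $k$ be regular. Since $v\ge\ell$ at the midpoint of $I_k$, we have $|x|\ge\alpha^{-1}(\gamma_r+1)+1$ at some point of the first half of $I_k$. Then $\alpha(|x|)\ge\gamma_r+1$ during the next $\min\{\theta,1/\Lambda\}$ units of time. Hence \eqref{eq:descent} holds with $\eta=\min\{\theta,1/\Lambda\}$, and $K\le1+(R+A)/\eta$.
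\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $y\ne0$ be a $c$-spike, and put
\[
R:=\max|y|,\qquad\rho:=\frac R{2\kappa(R)},\qquad\delta:=\frac c{\theta\alpha(\rho)}.
\]
By \eqref{eq:C} and $\kappa\ge2$, there is $R_c$ such that $\log(1/\delta)\ge2000\,n\kappa(R)$ whenever $R\ge R_c$. Assume that $R\ge R_c$. Let $T$ be uniformly distributed on $[-\theta,0]$ and let $g:=y_T\in B_R$. For each $s\in[-\theta,0]$, Markov's inequality gives
\[
\Prob(|g(s)|>\rho)\le\frac1{\theta\alpha(\rho)}\int_{-2\theta}^0\alpha(|y|)\le\delta.
\]
By \eqref{eq:spike} and Lemma~\ref{lem:thin},
\[
\psi_1(R)-c\le\E V(g)\le\E W(g)\le\tfrac12\psi_1(R)+\tfrac14\psi_1(R).
\]
Thus every $c$-spike satisfies $\max|y|\le\max\{R_c,\psi_1^{-1}(4c)\}$, and $\mathcal S_c$ is bounded. Condition \eqref{eq:S} holds vacuously for large $\ell_c$, and Theorem~\ref{thm:A} applies.

In case (i), \eqref{eq:C} holds because $\alpha$ is unbounded. In case (ii), doubling gives $\log\alpha(R)=O(\log R)$, so $\rho\ge1$ for large $R$. Doubling then also gives $\log\alpha(\rho)\ge\log\alpha(R)-C\log(2\kappa(R))$ for some constant $C$. Dividing by $\kappa(R)\ge2$ yields \eqref{eq:C}.
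\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $\bar\gamma:=\gamma(\|u\|)$ and $\bar v:=v(0)+2\theta\bar\gamma$. If $\bar v=0$, then $v\equiv0$, so assume $\bar v>0$. Put
\[
R:=\sqrt{\bar v/a_1},\qquad\eps:=\frac{a_1}{4L},\qquad\delta:=e^{-2000nL/a_1}.
\]
On $[0,2\theta]$ we have $v\le\bar v$ and $|x|\le R$.

If $\int_0^{2\theta}|x|^2\le\theta\delta\eps^2R^2$, apply Lemma~\ref{lem:thin} with $\rho=\eps R$ to $g=x_T$, where $T$ is uniform on $[\theta,2\theta]$. This gives $v(t)\le\bar v/2$ for some $t\in[\theta,2\theta]$, and so $v(2\theta)\le\bar v/2+\theta\bar\gamma$. Otherwise, integrating \eqref{eq:diss} gives $v(2\theta)\le\bar v-a_2\theta\delta\eps^2R^2$. In both cases,
\[
v(2\theta)\le qv(0)+2\theta\bar\gamma,\qquad q:=\max\{1/2,\ 1-a_2\theta\delta\eps^2/a_1\}<1.
\]
By iteration, $v(t)\le q^{\lfloor t/(2\theta)\rfloor}v(0)+4\theta\bar\gamma/(1-q)$ for all $t\ge0$.
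\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

Throughout this section, $\theta=1$.

\subsection{From periodic signals to systems}

We say that $V$ has \emph{path derivative} $Q:\X\times\R^n\to\R$ if $Q$ is Lipschitz on bounded sets, is affine in its second argument, and satisfies
\[
V(y_T)-V(y_0)=\int_0^TQ(y_t,\dot y(t))\,dt
\]
for every $T>0$ and every continuous $y:[-1,T]\to\R^n$ that is Lipschitz on $[0,T]$.

\begin{lemma}[Realization]\label{lem:real}
Let $V$ be an LKF candidate with path derivative $Q$, let $\alpha\in\Kinf$ be locally Lipschitz, and put $P(\phi,w):=Q(\phi,w)+\alpha(|\phi(0)|)$. Let $f_0:\X\to\R^n$ be Lipschitz on bounded sets, with $f_0(0)=0$ and $P(\phi,f_0(\phi))\le0$ for all $\phi$. Let $y^j:\R\to\R^n$, $j\ge1$, be $1$-periodic Lipschitz functions with $\max|y^j|\to\infty$. Assume one of the following, for all $j$:
\begin{enumerate}[label=(\alph*)]
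\item $P(y^j_t,\dot y^j(t))\le c$ for almost all $t$, where $c\ge0$ does not depend on $j$;
\item $P(y^j_t,\dot y^j(t))\le-1$ for almost all $t$ with $y^j(t)\ne0$.
\end{enumerate}
Then there is $f$, Lipschitz on bounded sets and with $f(0,0)=0$, for which \eqref{eq:sys} is not ISS, while $V$ satisfies \eqref{eq:diss} with $\gamma(s)=s^2$ in case (a), and \eqref{eq:impl} with $\chi_1(s)=2s$ in case (b).
\end{lemma}

\begin{proof}
We have $\|y^j_t\|=\max|y^j|$ for all $t$, and only finitely many of these numbers lie in any bounded set. So there is a locally Lipschitz $\Lambda:\R_+\to[1,\infty)$ such that $|\dot y^j(t)-f_0(y^j_t)|\le\Lambda(\|y^j_t\|)$ for all $j$ and almost all $t$. Let $\sat s:=\min\{1,s^+\}$. For an input value $(u_0,w)\in\R\times\R^n$, set
\[
\hat f:=f_0(\phi)+\Lambda(\|\phi\|)w,\qquad f(\phi,(u_0,w)):=(1-\lambda)f_0(\phi)+\lambda\hat f,
\]
where
\[
\lambda:=\begin{cases}
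\sat\big(u_0^2-P(\phi,\hat f)\big)&\text{in case (a)},\\
\sat\max\big\{|u_0|-|\phi(0)|,\ -P(\phi,\hat f)\big\}&\text{in case (b)}.
\end{cases}
\]
Then $f$ is Lipschitz on bounded sets and $f(0,0)=0$. Since $P$ is affine in its second argument, $P(\phi,f)\le\lambda P(\phi,\hat f)$.

In case (a), this is at most $u_0^2$, and integration along solutions gives \eqref{eq:diss}. In case (b), it is nonpositive when $|\phi(0)|\ge|u_0|$. If $|\phi(0)|\ge2\|u\|$, then $|x(t)|\ge\|u\|$ for small $t$, and integration gives \eqref{eq:impl}.

Now take $w(t):=(\dot y^j(t)-f_0(y^j_t))/\Lambda(\|y^j_t\|)$, with $u_0\equiv\sqrt{c+1}$ in case (a) and $u_0\equiv1$ in case (b). Then $\lambda=1$ almost everywhere along $y^j$, so $y^j$ is a solution. These periodic solutions have unbounded amplitudes and uniformly bounded inputs, which excludes ISS.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

It suffices to treat $n=1$. For $n>1$, apply the scalar result with the rate $\alpha(2\,\cdot)$. Append the equation $\dot{\tilde x}=-\mu(|\tilde x|)\tilde x$ in $\R^{n-1}$, where $\mu$ is locally Lipschitz and $2\mu(s)s^2\ge\alpha(2s)$, and add $|\tilde\phi(0)|^2$ to $V$. The claim then follows from $\alpha(s+s')\le\alpha(2s)+\alpha(2s')$.

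Below, $b(x):=x^2/(1+x^2)$, and $C$ denotes constants that depend only on $\alpha$ and on the fixed auxiliary functions.

\medskip
\emph{Step 1: smoothing the rate.} Let $\zeta$ be a smooth probability density supported in $[1,2]$, and let $\bar\alpha(s):=\int\alpha(ts)\zeta(t)dt$. This function is smooth and increasing on $(0,\infty)$. It satisfies $\bar\alpha\ge\alpha$ and $|\bar\alpha^{(j)}(s)|\le C\alpha(2s)s^{-j}$ for $j=0,1,2$. Put
\[
\tilde\alpha(x):=C_0\,b(x)\,\bar\alpha\big(\sqrt{1+x^2}\big).
\]
As $\alpha(s)=O(s^2)$ at $0$, we have $\tilde\alpha(x)\ge\alpha(|x|)$ if $C_0$ is large. By doubling, $\tilde\alpha(x)$, $(1+|x|)|\tilde\alpha'(x)|$ and $|\tilde\alpha''(x)|$ are at most $C(1+\alpha(|x|))$. The theorem for $\tilde\alpha$ thus implies the theorem for $\alpha$. We may therefore assume that $\alpha$ extends to a smooth even function on $\R$ with
\begin{equation}\label{eq:alpha}
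(1+|x|)|\alpha'(x)|+|\alpha''(x)|\le C(1+\alpha(x)).
\end{equation}

\emph{Step 2: a smooth substitute for the maximum norm.} For $s>0$, let
\[
p(s):=2+2\log\big(1+\alpha(\sqrt s)\big),\qquad\Phi(s):=\exp\int_1^s\frac{p(t)}t\,dt.
\]
By \eqref{eq:alpha}, $0\le sp'(s)\le C$. For $s\ge1$, we get
\begin{equation}\label{eq:Phi}
\Phi'(s)=\frac{p(s)\Phi(s)}s\ge2,\qquad
0\le\frac{\Phi''(s)}{\Phi'(s)}\le\frac{Cp(s)}s,\qquad
\frac{\Phi(2s)}{\Phi(s)}\ge2^{p(s)}\ge1+\alpha(\sqrt s).
\end{equation}
Define
\[
G(x):=\Phi(1+8x^2),\qquad I(\phi):=\int_{-1}^0G(\phi(s))\,ds,\qquad N(\phi):=\Phi^{-1}(I(\phi)).
\]
Then $N$ is of class $C^\infty$ and $1\le N\le1+8\|\phi\|^2$. We claim that
\begin{equation}\label{eq:DN}
\|DN\|\le C\sqrt N,\qquad\|D^2N\|\le Cp(N).
\end{equation}
For $j=1,2$, put $\pi_j(s):=(p(s)/\sqrt s)^j$. By \eqref{eq:Phi}, $|G^{(j)}(x)|\le C\pi_j(s)\Phi(s)$ with $s=1+8x^2$. Moreover,
\[
\pi_j(s)\Phi(s)\le\pi_j(N)\big(\Phi(N)+C\Phi(s)\big)\qquad\forall s\ge1.
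\]
For $s\le N$, this holds because $\pi_j\Phi$ is nondecreasing. For $s\ge N$, it follows from $p(s)\le p(N)+C\log(s/N)\le Cp(N)\sqrt{s/N}$. Integrating over the history gives $\|D^jI\|\le C\pi_j(N)\Phi(N)$. Now \eqref{eq:DN} follows from \eqref{eq:Phi} and
\[
DN=\frac{DI}{\Phi'(N)},\qquad D^2N=\frac{D^2I}{\Phi'(N)}-\frac{\Phi''(N)}{\Phi'(N)}\,DN\otimes DN.
\]

\emph{Step 3: the functional.} Let $\nu$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $-2\le\nu'\le0$. Put
\[
\Gamma(x,N):=x^2\nu\Big(\frac N{1+x^2}\Big),\quad
H(\phi):=\int_{-1}^0e^sb(\phi(s))\,ds,\quad
E(\phi):=\int_{-1}^0e^{-s}\alpha(\phi(s))\,ds.
\]
Fix $k:=2/\alpha(1)$, $E_*:=e(2+2\alpha(1))$ and $K:=4(1+k)(1+E_*)^2$. Writing $x:=\phi(0)$, define
\[
V(\phi):=2(N-1)+\Gamma(x,N)+b(x)+K\frac{HE}{1+E}.
\]
The first two terms will be constant along periodic trains of thin pulses. The last term grows between the pulses and pays for their dissipation.

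If $N\le1+x^2$, then $\Gamma=x^2$. Otherwise $N-1\ge x^2$. Since $H\le\|\phi\|^2$, we obtain
\[
\phi(0)^2\le V(\phi)\le(18+K)\|\phi\|^2.
\]
The derivatives of $\nu$ contribute only where $1+x^2\le N\le2(1+x^2)$. The partial derivatives of $\Gamma$ therefore satisfy
\begin{equation}\label{eq:Gamma}
x\Gamma_x\ge0,\quad-2\le\Gamma_N\le0,\quad|\Gamma_{xx}|\le C,\quad|\Gamma_{xN}|\le\frac C{\sqrt N},\quad|\Gamma_{NN}|\le\frac CN.
\end{equation}
By \eqref{eq:alpha}, $\|DE\|+\|D^2E\|\le C(1+E)$. Hence $E/(1+E)$ is bounded together with its first two derivatives, and the same is true of $H$ and $b$. With \eqref{eq:DN} and \eqref{eq:Gamma}, this gives
\[
\|D^2V(\phi)\|\le Cp(N)\le Cp(1+8\|\phi\|^2)\le C\log\big(2+\alpha(\|\phi\|)\big).
\]

\emph{Step 4: the undisturbed vector field.} Write $x_d:=\phi(-1)$. Along paths,
\[
\dot I=G(x)-G(x_d),\qquad\dot H=b(x)-e^{-1}b(x_d)-H,\qquad\dot E=\alpha(x)-e\,\alpha(x_d)+E.
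\]
Thus $V$ has the path derivative
\[
Q(\phi,w)=(2+\Gamma_N)\frac{G(x)-G(x_d)}{\Phi'(N)}+\big(\Gamma_x+b'(x)\big)w+KQ_0(\phi),
\]
where, using $E/(1+E)^2\le E/(1+E)\le1$,
\begin{equation}\label{eq:Q0}
Q_0(\phi):=\frac{E\dot H}{1+E}+\frac{H\dot E}{(1+E)^2}\le b(x)+H\,\frac{\alpha(x)-e\,\alpha(x_d)}{(1+E)^2}.
\end{equation}
As $G\ge1$, $H\le1$ and $\Phi'(N)\ge2$, we get $Q(\phi,0)\le G(x)-1+Kb(x)+K\alpha(x)$. Set
\[
f_0(\phi):=-\frac{G(x)-1+Kb(x)+(K+1)\alpha(x)}{b'(x)}.
\]
The numerator is smooth, even, nonnegative and zero at $0$, and $b'(x)=2x/(1+x^2)^2$. So $f_0$ extends to a smooth function of $x$ that vanishes at $0$, and $xf_0\le0$. Then $\Gamma_xf_0\le0$, and hence $Q(\phi,f_0(\phi))\le-\alpha(x)$.

\medskip
\emph{Step 5: the pulses.} Let $M\ge2$ be so large that $\delta:=1/(1+\alpha(2M))\le1/4$. Define a $1$-periodic Lipschitz function $y$ by four consecutive phases:
\begin{itemize}
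\item it rises from $1$ to $M$ according to $\dot y=k\alpha(y)/b'(y)$;
\item it stays at $M$ for a time $\delta$;
\item it returns linearly to $1$ in a time $\delta$;
\item it stays at $1$ for the rest of the period.
\end{itemize}
Since $\int_1^\infty b'=1/2$, the first phase lasts at most $1/4$ and contributes at most $\alpha(1)/4$ to $\int_0^1\alpha(y)$. The next two phases contribute at most $2$, and the last one at most $\alpha(1)$. Hence $E(y_t)\le E_*$. Also $H(y_t)\ge\frac12(1-e^{-1})\ge\frac14$, because $y\ge1$.

By periodicity, $I(y_t)$ is constant. By \eqref{eq:Phi}, it is at least $\delta\Phi(8M^2)\ge\Phi(4M^2)$. So $N(y_t)$ is constant and at least $4M^2\ge2(1+y(t)^2)$, and $\Gamma$ vanishes along $y$. Using \eqref{eq:Q0} with $x_d=x$, we obtain almost everywhere
\[
\frac d{dt}V(y_t)=b'(y)\dot y+KQ_0(y_t)\le k\alpha(y)+K-\frac{K(e-1)}{4(1+E_*)^2}\,\alpha(y)\le K-\alpha(y).
\]
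The constant $K$ does not depend on $M$. Lemma~\ref{lem:real}(a), applied to a sequence $M\to\infty$, completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:impl}}

Let $h$ be the $1$-periodic function with $h(t)=(1-16|t|)^+$ for $|t|\le1/2$, and let $c_1:=\int_0^1\cos(2\pi t)h(t)dt>0$. For $\phi=(\phi_1,\phi_2)$, define
\begin{gather*}
z(\phi):=\frac3{c_1}\int_{-1}^0\cos\Big(2\pi s-\frac\pi4\Big)\phi_1(s)\,ds,\qquad
E(\phi):=\int_{-1}^0e^s\phi_1(s)^2ds,\\
V(\phi):=\phi_1(0)^2+E(\phi)+\big(\phi_2(0)-z(\phi)\big)^2.
\end{gather*}
This functional is quadratic. Since $z^2\le9eE/c_1^2$, we have $V(\phi)\ge a|\phi(0)|^2$ for some $a\in(0,1]$.

The kernel of $z$ is smooth, so $\frac d{dt}z(y_t)=z_1(y_t)$ along continuous paths, for a bounded linear functional $z_1$. Also $\dot E=\phi_1(0)^2-e^{-1}\phi_1(-1)^2-E$. Thus $V$ has a path derivative $Q$. For the linear vector field
\[
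f_0(\phi):=\big(-\phi_1(0),\ z_1(\phi)+z(\phi)-\phi_2(0)\big),
\]
we get $Q(\phi,f_0(\phi))\le-V(\phi)\le-a|\phi(0)|^2$.

Let $y:=(h,0)$. As $h$ is even, $z(y_t)=3\cos(2\pi t+\pi/4)$. If $y(t)\ne0$, then $t$ lies within $1/16$ of an integer, and so
\[
\frac d{dt}z(y_t)^2=-18\pi\cos(4\pi t)\le-36.
\]
Almost everywhere, the derivatives of $h^2$ and $E(y_t)$ are at most $32$ and $1$, respectively. Hence $Q(y_t,\dot y(t))+a|y(t)|^2\le-2$ for almost all $t$ with $y(t)\ne0$. By homogeneity, the functions $y^j:=jy$ satisfy case (b) of Lemma~\ref{lem:real}.\qed

\section{Conclusion and perspectives}

The UGS inequality in the ISS Lyapunov-Krasovskii theorem of \cite{MWCB26} is needed only on spikes. In dissipative form, it can be dropped for all quadratic LKFs and, for doubling rates $\alpha$, whenever the relative curvature is $o(\log\alpha(R))$. This order is optimal for quadratically bounded functionals, in every dimension and for every doubling rate that is $O(s^2)$ at the origin.

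We have not determined the best constant at the logarithmic threshold. For rates that are not doubling, such as exponential ones, \eqref{eq:C} remains sufficient, but we do not claim that it is optimal.

\end{document}
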